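\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\db}{\overline\partial}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle_r}

\title[Rigidity for arbitrary potentials]{Rigidity of weighted composition operators on Fock spaces with arbitrary potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the weighted Fock spaces of one variable on which finite sums of weighted composition operators admit no cancellation. The potential need only be locally bounded, and every exponent $0<p\le\infty$ is allowed. A space is rigid if and only if its functions split into rapidly decaying pieces at unit scale. For $p=2$, this holds if and only if the commutator of the Bergman projection with $z$ is bounded. We also prove that a bounded sum has affine symbols on every infinite-dimensional space of entire functions with the division property. The Gaussian turns out to be a borderline case: for the potential $|z|^\beta$, rigidity holds exactly when $\beta\ge2$.
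\end{abstract}

\maketitle

\section{Introduction}

Write $\cO(\C^n)$ for the entire functions on $\C^n$. We take $n=1$ unless stated otherwise. By a {\em potential} we mean any locally bounded real Borel function $V$. For $0<p\le\infty$, let $L^p_V$ be the space of functions $h$ with
$$
\|h\|_{p,V}:=\|he^{-V}\|_{L^p}<\infty,
$$
and let $\F^p_V:=L^p_V\cap\cO(\C^n)$. The classical Fock spaces correspond to $V=\frac\alpha2|z|^2$.

An entire {\em weight} $\psi$ and an entire {\em symbol} $\varphi:\C^n\to\C^n$ induce the weighted composition operator (WCO) $W_{\psi,\varphi}f:=\psi\cdot(f\circ\varphi)$. A sum
$$
T=\sum_{j=1}^NW_j,\qquad W_j:=W_{\psi_j,\varphi_j},
$$
is {\em canonical} if its symbols are pairwise distinct and none of its weights is identically zero.

On Bergman spaces of the disk, two noncompact composition operators can have a compact difference \cite{Mo}. The classical Fock spaces behave differently. Bounded WCOs on them have affine symbols \cite{CMS,Le}, and Choe, Izuchi and Koo \cite{CIK} found that two composition operators cannot cancel. Tien and Khoi \cite{TK} treated two WCOs and asked about longer sums. Sums of any number of composition operators were studied in \cite{CCK}, by an argument that is complete for polynomial symbols (see \cite{CCKT}).

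Recently Cho, Choe, Koo and Tien \cite{CCKT} proved that a canonical sum between classical Fock spaces is bounded (compact, resp.) only if every summand is. Lin, Lu, Yang and Zu \cite{LLYZ} obtained the Hilbert space case together with Schatten classes; they also report independent work of Tong and Yang. R.~Yang and Z.~Yang \cite{YY} then settled the classical spaces over $\C^n$ for finite exponents.

The proofs in \cite{CCKT,LLYZ,YY} use the explicit Gaussian kernel, and they leave open which property of the space is responsible for rigidity. Our aim is to identify that property among all potentials. We need two definitions.

We call $X=\F^p_V$ {\em rigid} if the following holds for every $0<q\le\infty$ and every potential $U$: a canonical sum with polynomial symbols is bounded (compact, resp.) from $X$ to $\F^q_U$ only if each summand is. Theorem \ref{thm:symbol} below shows that the symbols are automatically polynomials unless the target is much larger than $X$.

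Let $\Lambda\subset\C^n$ be the lattice of points with Gaussian integer coordinates, and put $\omega_\lambda(z):=1+|z-\lambda|$. We call $X$ {\em localized} if for every $L>2n$ there is a constant $C$ such that each $f\in X$ can be written as
\begin{equation}\label{eq:loc}
f=\sum_{\lambda\in\Lambda}f_\lambda,\qquad f_\lambda\ \text{entire},\qquad
\Bigl\|\sup_\lambda\omega_\lambda^L|f_\lambda|\Bigr\|_{p,V}\le C\|f\|_{p,V}.
\end{equation}

When $p=2$, let $P$ be the orthogonal projection of $L^2_V$ onto $\F^2_V$, and let $K$ be its kernel. The commutator $[z,P]$ is the integral operator with kernel $(z-w)K(z,w)$, defined initially on compactly supported functions.

\begin{thm}\label{thm:main}
Let $0<p\le\infty$, let $V$ be a potential on $\C$, and assume that $X=\F^p_V$ is infinite-dimensional. The following are equivalent:
\begin{enumerate}
\item[(a)] $X$ is rigid;
\item[(b)] there is $0<q<\min\{1,p\}$ such that, for every potential $U$, every compact canonical sum $X\to\F^q_U$ with affine symbols has bounded summands;
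\item[(c)] $X$ is localized.
\end{enumerate}
If $p=2$, they are also equivalent to each of the following:
\begin{enumerate}
\item[(d)] the property in {\rm (b)} holds with $q=2$;
\item[(e)] $[z,P]$ is bounded on $L^2_V$.
\end{enumerate}
\end{thm}

Rigidity of the symbols, in contrast, needs no condition on the potential. A {\em space of entire functions} will mean a nonzero quasi-Banach space $X$ continuously embedded in $\cO(\C)$. It is a {\em division space} if $f/(z-\zeta)\in X$ whenever $f\in X$ and $f(\zeta)=0$. Examples are all nonzero $\F^p_V$, the Paley--Wiener spaces, and the de Branges spaces without common zeros. Denote by $\av h$ the mean of $h$ over $|z|=r$, and put
$$
\kappa_X(z):=\sup_{\|f\|_X\le1}|f(z)|,\qquad m_X(r):=\av{\log\kappa_X}.
$$

\begin{thm}\label{thm:symbol}
Let $X$ be an infinite-dimensional division space, $Y$ a space of entire functions, and $T:X\to Y$ a bounded canonical sum.
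\begin{enumerate}
\item[(a)] If $m_Y(r)\le A\,m_X(r^A)$ for some $A\ge1$ and all large $r$, then every symbol is a polynomial.
\item[(b)] If $m_Y(r)\le(1+o(1))m_X(r)$, in particular if $Y=X$, then every symbol is affine.
\end{enumerate}
\end{thm}

For $N=1$ and $Y=X$, Ishikawa \cite{I} proved (b) by a dynamical method, without the division property. For sums that property cannot be dropped; see Remark \ref{rem:last}. Together, the two theorems show that on a localized space {\em every} bounded (compact, resp.) canonical sum has bounded (compact, resp.) summands.

The criterion becomes explicit for the usual classes of potentials. We call a subharmonic $V$ {\em doubling} if $\Delta V$ is a nonzero doubling measure. In that case $\rho(z)$ denotes the radius of the disk centered at $z$ that has $\Delta V$-measure one.

\begin{thm}\label{thm:concrete}
Let $0<p,q\le\infty$, and let $V$ be a potential on $\C$.
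\begin{enumerate}
\item[(a)] If $\Delta V\ge c>0$ in the sense of distributions, then $\F^2_V$ is rigid.
\item[(b)] If $V$ is radial and $s_k:=\|z^k\|_{2,V}^2<\infty$ for all $k$, then $\F^2_V$ is rigid if and only if
$$
\sup_{k\ge1}\left(\frac{s_{k+1}}{s_k}-\frac{s_k}{s_{k-1}}\right)<\infty.
$$
\item[(c)] If $V$ is doubling, then $\F^p_V$ is rigid if and only if $\rho$ is bounded. In that case, every bounded (compact, resp.) canonical sum $\F^p_V\to\F^q_V$ has bounded (compact, resp.) summands.
\item[(d)] Let $V=|z|^\beta$ with $\beta>0$. Then $\F^p_V$ is rigid if and only if $\beta\ge2$. If $\beta<2$, there are two unbounded WCOs on $\F^p_V$ itself, with distinct symbols, whose sum is compact.
\end{enumerate}
\end{thm}

The sufficiency of localization does not depend on the dimension. It gives the following extension of the boundedness and compactness rigidity in \cite{YY}.

\begin{thm}\label{thm:several}
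Let $0<p,q\le\infty$. Let $V,U\in C^2(\C^n)$ have complex Hessians lying between two positive multiples of the identity. Then a canonical sum $\F^p_V\to\F^q_U$ is bounded (compact, resp.) if and only if each summand is.
\end{thm}

The proofs have three main parts.
\begin{itemize}
\item \textbf{Symbols (Section \ref{sec:symbol}).} We use polynomial multipliers and logarithmic averaging, as in \cite{Le,CCKT,LLYZ}. Since $X$ may grow in any manner, we finish with a value distribution argument.
\item \textbf{Sufficiency (Section \ref{sec:suff}).} Interpolation isolates one summand on each piece $f_\lambda$, and Khinchine's Inequality reassembles the pieces. Both devices appear in the Gaussian proofs \cite{CCKT,YY}.
\item \textbf{Necessity (Section \ref{sec:nec}).} This is the main step, and no kernel estimates are available for it. We show that every space is localized up to a local defect of bounded dimension, and that rigidity removes the defect. The tools are a holomorphic analogue of the factorization theorems of Nikishin \cite{N} and Maurey \cite{Ma}, and a variant of Vitushkin's localization operator \cite{Vi}.
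\end{itemize}

Section \ref{sec:prelim} gathers standard facts. After the three parts above, Section \ref{sec:hilbert} treats the case $p=2$, and Section \ref{sec:concrete} proves Theorem \ref{thm:concrete}.

\medskip
{\it Constants.} We write $A\lesssim B$ when $A\le CB$ with $C$ independent of the functions, points and lattice sites involved, and $A\approx B$ when this holds in both directions. An unmarked $\|\cdot\|$ is the quasi-norm of $L^p_V$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Auxiliary spaces and compactness}\label{sec:compact}
Let $X=\F^p_V$ and $p_*:=\min\{1,p\}$. For real $s$, let $X_{\lambda,s}$ be the space of entire functions with
$$
\|f\|_{\lambda,s}:=\|\omega_\lambda^sf\|<\infty .
$$
This is again a Fock space, with potential $V-s\log\omega_\lambda$. If $n=1$ and $X$ is infinite-dimensional, then $X_{\lambda,s}\ne\{0\}$. Indeed, we may take a nonzero $f\in X$ with many zeros and divide them out.

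Since $V$ is locally bounded, the submean inequality gives
\begin{equation}\label{eq:submean}
\sup_B|f|\le C_B\|f\one_{2B}\|
\end{equation}
for every ball $B$ and entire $f$. By Montel's Theorem and Fatou's Lemma, the unit ball of $X$ is compact for locally uniform convergence. It follows that bounded subsets of $X_{0,1}$ are relatively compact in $X$. Also, if a sum $T:X\to\F^q_U$ is compact, then $Tg_m\to0$ in norm for every bounded sequence $g_m$ tending to $0$ locally uniformly. By \eqref{eq:submean}, the series in \eqref{eq:loc} converges absolutely and locally uniformly.

We write $Q_\lambda$ for the half-open unit cube centered at $\lambda$, $D_r(w)$ for the disk of center $w$ and radius $r$, and $|E|$ for the area of $E\subset\C$. In the plane we fix a smooth partition of unity $\theta_\lambda=\theta_0(\cdot-\lambda)$, $\lambda\in\Lambda$, with $\theta_\lambda$ supported in $D_1(\lambda)$.

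\subsection{The Cauchy transform}
For a bounded $h$ supported in $D_R(\lambda)$, put
$$
\cC h(z):=\frac1\pi\int\frac{h(\zeta)}{z-\zeta}\,dA(\zeta).
$$
Then $\cC h$ is continuous, belongs to $W^{1,2}_{\rm loc}$, and satisfies $\db\cC h=h$. Moreover,
\begin{equation}\label{eq:cauchy}
|\cC h(z)|\le\frac1\pi\int\frac{|h(\zeta)|}{|z-\zeta|}\,dA(\zeta)\le\frac{C_R\|h\|_{L^\infty}}{\omega_\lambda(z)}.
\end{equation}

\subsection{Doubling potentials}
For doubling $V$ we use the following facts from \cite{Ch,MMO,MO}.
\begin{enumerate}
\item[(D1)] Fix $A>0$. On $D_{A\rho(\zeta)}(\zeta)$ we have $\rho\approx\rho(\zeta)$, and $V$ differs from a harmonic function by $O(1)$, uniformly in $\zeta$. Also, $|\log\rho(z)|\lesssim\log(2+|z|)$.
\item[(D2)] The functions $\gamma_\zeta:=K(\cdot,\zeta)/K(\zeta,\zeta)$ satisfy, for every $m$,
$$
|\gamma_\zeta(z)|\le C_me^{V(z)-V(\zeta)}\bigl(1+|z-\zeta|/\rho(\zeta)\bigr)^{-m}.
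$$
\end{enumerate}
By (D2), $z^k\gamma_0\in X$ for all $k$, so $X$ is infinite-dimensional. Put $f^*(w):=\sup\{|f|e^{-V}:\ |\cdot-w|<A\rho(w)\}$. Then (D1), (D2) and the submean inequality give
\begin{equation}\label{eq:doubling}
\|f^*\|_{L^p}\lesssim\|f\|,\qquad \|\gamma_\zeta\|\lesssim\rho(\zeta)^{2/p}e^{-V(\zeta)},\qquad \kappa_X\approx\rho^{-2/p}e^V .
\end{equation}

\section{The Symbol Rigidity}\label{sec:symbol}

For a nonconstant entire $\varphi$, let $n_\varphi(t,a)$ be the number of solutions of $\varphi=a$ in $|z|\le t$, with multiplicity. We use Schottky's Theorem in this form: if a holomorphic $h$ omits $0$ and $1$ in $D_r(z_0)$, then $\log(2+|h|)\le C\log(2+|h(z_0)|)$ on $D_{r/2}(z_0)$, with an absolute constant $C$.

\begin{lem}\label{lem:cover}
Let $\varphi$ be transcendental and $k$ a positive integer. There are a bounded set $B$ and arbitrarily large $t$ such that $n_\varphi(t,a)\ge k$ whenever $|a|\le t^k$ and $a\notin B$.
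\end{lem}

\begin{proof}
Put $B_m:=\{a:|a|\le2^{mk},\ n_\varphi(2^m,a)<k\}$. We claim that, for large $m$,
\begin{equation}\label{eq:close}
|a-a'|\le2^{-m}\qquad(a\in B_m,\ a'\in B_{m+1}).
\end{equation}
Suppose that a pair $a,a'$ violates this, and put $t=2^m$. Fewer than $2k$ points of $|z|\le t$ are mapped to $\{a,a'\}$. So there is $s\in(t/2,t)$ such that $h:=(\varphi-a)/(a'-a)$ omits $0$ and $1$ in the annulus $\bigl||z|-s\bigr|<t/(8k)$.

Fix, independently of $m$, a value $w_0$ that $\varphi$ takes infinitely often. If $|\varphi|>2t^k$ on $|z|=s$, then by Rouch\'e's Theorem $\varphi$ takes $a$ and $w_0$ equally often in $|z|<s$. For large $m$ this contradicts $a\in B_m$. Hence $|h|\le3t^{k+1}$ at some point of the circle. Applying Schottky's Theorem along a chain of $O(k)$ disks, we get $|\varphi|\le t^{C(k)}$ on the whole circle. This is impossible for large $m$, because $\varphi$ is transcendental. So \eqref{eq:close} holds.

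If infinitely many $B_m$ are empty, take $B=\emptyset$. Otherwise, \eqref{eq:close} shows that $B:=\bigcup_mB_m$ is bounded.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:symbol}]
A division space has no common zeros. Thus $u:=\log\kappa_X$ is a continuous subharmonic function. Let $\nu:=\frac1{2\pi}\Delta u$ and $\Omega:=1+\max_j|\varphi_j|$.

\medskip\noindent\textbf{Step 1: Isolation.}
Let $X'$ be the space of $g$ such that $w^mg\in X$ for $0\le m<N$. Give it the maximum of these $N$ quasi-norms.

Choose disjoint sets $Z_1,Z_2$, each of $N-1$ points, such that the evaluations at $Z_1\cup Z_2$ are linearly independent on $X$. Every $f\in X$ is then a sum $f_1+f_2$, where $f_i$ vanishes on $Z_i$ and $\|f_i\|_X\lesssim\|f\|_X$. By partial fractions and the Closed Graph Theorem, $f_i/\prod_{\zeta\in Z_i}(w-\zeta)$ lies in $X'$ with quasi-norm $\lesssim\|f\|_X$. Hence
$$
\kappa_X(w)\lesssim(1+|w|)^{N-1}\kappa_{X'}(w).
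$$
For $g\in X'$, apply $T$ to $g(w)\prod_{k\ne j}(w-\varphi_k(z))$ and evaluate at $z$. Only the $j$-th summand survives. With $H_j:=\psi_j\prod_{k\ne j}(\varphi_j-\varphi_k)\not\equiv0$, we obtain
$$
|H_j|\cdot(\kappa_X\circ\varphi_j)\lesssim\Omega^{2N}\kappa_Y .
$$
The means of $\log|H_j|$ are bounded below for $r\ge1$. Therefore
\begin{equation}\label{eq:mean1}
\av{u\circ\varphi_j}\le m_Y(r)+2N\av{\log\Omega}+O(1).
\end{equation}

\medskip\noindent\textbf{Step 2: Absorption.}
Given $k$, take a nonzero element of $X$ with $k$ zeros and divide them out. We get $g\not\equiv0$ with $g,\,w^kg\in X$, so that
$$
u(w)\ge\log|g(w)|+k\log^+|w|-C_k.
$$
This shows that $m_X(r)/\log r\to\infty$, and hence $\nu(\C)=\infty$. It also gives
$$
\av{u\circ\varphi_j}\ge k\av{\log^+|\varphi_j|}-O(1),
$$
an estimate that is trivial for constant $\varphi_j$. Take $k=6N^2$, insert this in \eqref{eq:mean1}, and sum over $j$. The result is $4N\av{\log\Omega}\le m_Y(r)+O(1)$. Consequently,
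\begin{equation}\label{eq:mean2}
\av{u\circ\varphi_j}\le\tfrac32m_Y(r)+O(1).
\end{equation}

\medskip\noindent\textbf{Step 3: Counting.}
Let $\varphi=\varphi_j$ be nonconstant, and write $\nu(t):=\nu(\{|a|\le t\})$. By Jensen's Formula,
$$
\av{u\circ\varphi}=\int_1^r\!\int n_\varphi(t,a)\,d\nu(a)\frac{dt}t+O(1),\qquad
m_X(r)=\int_1^r\nu(t)\frac{dt}t+O(1).
$$
Suppose that $\varphi$ is transcendental. Apply Lemma \ref{lem:cover} with $k>3A^2$, and take $r=t^2$ in \eqref{eq:mean2}. Under the hypothesis of (a), we get
$$
k\bigl(\nu(t^k)-\nu(B)\bigr)\log t\le3A^2\nu(t^{2A})\log t+O(1)
$$
for arbitrarily large $t$. This contradicts $\nu(\C)=\infty$, and (a) follows.

The hypothesis of (b) implies that of (a). If $\varphi$ is a polynomial of degree at least two, then $n_\varphi(t,a)\ge2$ for $|a|\le t$ and large $t$. So $\av{u\circ\varphi}\ge2m_X(r)-O(1)$, which contradicts \eqref{eq:mean2}. This proves (b).
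\end{proof}

\section{The Sufficiency of Localization}\label{sec:suff}

In this section $n$ is arbitrary. The next proposition says that, on a localized space, cancellation can occur only where two symbols are close. Put
$$
d_j(z):=\prod_{k\ne j}\min\{1,|\varphi_j(z)-\varphi_k(z)|\}.
$$

\begin{prop}\label{prop:dom}
Let $X=\F^p_V$ be localized, and let $T:X\to\F^q_U$ be a bounded (compact, resp.) canonical sum. Then each $d_jW_j:X\to L^q_U$ is bounded (compact, resp.).
\end{prop}

\begin{proof}
Put $M:=2N+2n-1$ and $L:=M+2n+1$. Given $\|f\|\le1$, take the decomposition \eqref{eq:loc} and let $F:=\sup_\lambda\omega_\lambda^L|f_\lambda|$. For multi-indices $|\alpha|\le M$, put $g_{\lambda\alpha}(w):=(w-\lambda)^\alpha f_\lambda(w)$. Then
\begin{equation}\label{eq:g}
|g_{\lambda\alpha}|\le\omega_\lambda^{-2n-1}F,\qquad\|F\|\lesssim1 .
\end{equation}

\medskip\noindent\textbf{Step 1: Interpolation.}
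Fix $z$ with $d_j(z)>0$, and write $w_k:=\varphi_k(z)$. The polynomial
$$
\Pi(w):=\prod_{k\ne j}\frac{\langle w-w_k,\,w_j-w_k\rangle}{|w_j-w_k|\max\{1,|w_j-w_k|\}}
$$
vanishes at $w_k$ for $k\ne j$, and equals $d_j(z)$ at $w_j$. Thus
$$
T(\Pi g)(z)=d_j(z)W_jg(z)
$$
for every entire $g$. Each factor of $\Pi$ has gradient of length at most $1$, and has modulus at most $\omega_\lambda(w_j)$ at $\lambda$. So the Taylor coefficients of $\Pi$ at $\lambda$ are $O(\omega_\lambda(w_j)^{N-1})$. Taking $g=(w-\lambda)^\alpha f_\lambda$ for all $|\alpha|\le N+2n$, we find
$$
\omega_\lambda(w_j)^{N+2n}d_j(z)|W_jf_\lambda(z)|\lesssim\omega_\lambda(w_j)^{N-1}\max_{|\alpha|\le M}|Tg_{\lambda\alpha}(z)|.
$$
For $I\subset\Lambda$, put $f_I:=\sum_{\lambda\in I}f_\lambda$. Since $\sum_\lambda\omega_\lambda^{-2n-1}$ is a bounded function,
\begin{equation}\label{eq:pointwise}
d_j|W_jf_I|\lesssim\sup_{\lambda\in I,\ |\alpha|\le M}|Tg_{\lambda\alpha}| .
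\end{equation}

\medskip\noindent\textbf{Step 2: Randomization.}
Let $\mathcal G_I$ be the set of finite sums $\sum\pm g_{\lambda\alpha}$ over distinct pairs $(\lambda,\alpha)$ with $\lambda\in I$. By \eqref{eq:g}, these sums have quasi-norm $\lesssim1$. We claim that
\begin{equation}\label{eq:random}
\|d_jW_jf_I\|_{q,U}\lesssim\sup_{g\in\mathcal G_I}\|Tg\|_{q,U}.
\end{equation}
For $q=\infty$ this follows at once from \eqref{eq:pointwise}. For $q<\infty$, bound the supremum in \eqref{eq:pointwise} by $(\sum|Tg_{\lambda\alpha}|^2)^{1/2}$, and use Khinchine's Inequality and monotone convergence. The choice $I=\Lambda$ proves boundedness.

\medskip\noindent\textbf{Step 3: Compactness.}
Let $T$ be compact, and let $I=\{\lambda:|\lambda|>R\}$. By \eqref{eq:g} and \eqref{eq:submean}, the elements of $\mathcal G_I$ are $O(1/R)$ on each fixed ball, uniformly in $f$. By Section \ref{sec:compact}, the right side of \eqref{eq:random} therefore tends to $0$ as $R\to\infty$, uniformly in $f$. For fixed $R$, the functions $f-f_I$ stay in a bounded subset of $X_{0,1}$, and hence in a compact subset of $X$. So $d_jW_j$ maps the unit ball onto a totally bounded set.
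\end{proof}

\begin{proof}[\bf Proof of (c)$\implies$(a) in Theorem \ref{thm:main}]
For distinct polynomials of one variable, $d_j$ is bounded below outside some disk $D$. The operator $f\mapsto\one_DW_jf$ is compact by Montel's Theorem. Now apply Proposition \ref{prop:dom}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:several}]
We use the following known facts, valid for both $V$ and $U$; see \cite{De,SV}. On balls of a fixed radius, $V$ differs from a pluriharmonic function by $O(1)$. In particular, $\F^p_V\subset\F^\infty_V$. The kernel $K$ reproduces $\F^\infty_V$, and
$$
|K(z,w)|\lesssim e^{V(z)+V(w)-\epsilon|z-w|},\qquad K(z,z)\approx e^{2V(z)}
$$
for some $\epsilon>0$.

For $f\in\F^p_V$, put $f_\lambda:=P(\one_{Q_\lambda}f)$. Then
$$
|f_\lambda(z)|e^{-V(z)}\lesssim e^{-\epsilon|z-\lambda|}\sup_{Q_\lambda}|f|e^{-V},
$$
and these suprema have $\ell^p$-quasi-norm $\lesssim\|f\|$. Hence $\F^p_V$ is localized.

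Let $T$ be bounded. Use Proposition \ref{prop:dom} with target $\F^\infty_U$, and test on $K(\cdot,\varphi_j(z))$. This gives $d_j|\psi_j|e^{V\circ\varphi_j}\lesssim e^U$. For $k\ne j$, choose a nonzero coordinate $h_k$ of $\varphi_j-\varphi_k$. With $\Omega:=1+\max_k|\varphi_k|$, we have
$$
d_j\ge(2\Omega)^{1-N}\prod_{k\ne j}|h_k|.
$$
Take logarithms and then means over the sphere $|z|=r\ge1$. The function $V-c|z|^2$ is plurisubharmonic for some $c>0$, and $\av U=O(r^2)$. So
$$
c\av{|\varphi_j|^2}\le O(r^2)+N\av{\log\Omega}.
$$
Summing over $j$ and absorbing the last term, we get $\av{|\varphi_j|^2}=O(r^2)$. Thus the symbols are affine.

Now the $h_k$ are nonzero affine functions. So the means of $\log d_j$ over the unit balls $B(z,1)$ are bounded below. For entire $g$, it follows that
$$
\log|g(z)|-U(z)\le C+\frac1{|B(z,1)|}\int_{B(z,1)}\log\bigl(d_j|g|e^{-U}\bigr).
$$
Jensen's Inequality and Fubini's Theorem yield $\|g\|_{q,U}\lesssim\|d_jg\|_{q,U}$. Hence boundedness and compactness pass from $d_jW_j$ to $W_j$, and Proposition \ref{prop:dom} finishes the proof.
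\end{proof}

\section{The Necessity of Localization}\label{sec:nec}

We return to $n=1$ and assume that $X=\F^p_V$ is infinite-dimensional. In Theorem \ref{thm:main}, (a) trivially implies (b) and (d). This section shows that each of (b) and (d) implies (c).

\begin{enumerate}
\item[$\bullet$] (Overall Scheme) At each $\lambda$ we choose a rapidly decaying function $k_\lambda$ by an extremal problem. Near $\lambda$, every $f$ is controlled by $k_\lambda$, modulo a space of bounded dimension. A sum of translations can be made to annihilate that space, and is then bounded. Rigidity bounds its summands, and so controls $f/k_\lambda$ itself on a set of definite area. On these sets we correct a partition of unity.
\end{enumerate}

We first put the hypothesis in a uniform form.

\begin{lem}\label{lem:uniform}
Assume {\rm (b)}, or assume $p=2$ and {\rm (d)}. Then there is $0<q<p_*$ with the following property. For each $N$ there are $R$ and $C$ such that
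\begin{equation}\label{eq:uniform}
\max_i\sup_{\|f\|\le1}\int|c_i(z)f(z+3i)|^q\,dA\le C\sup_{\|f\|\le1}\int\Bigl|\sum_{j=1}^Nc_j(z)f(z+3j)\Bigr|^q dA
\end{equation}
for all bounded Borel functions $c_1,\dots,c_N$ with compact support in $\{|z|>R\}$. Here $i$ runs over the indices $1,\dots,N$.
\end{lem}

\begin{proof}
First let $q$ be the exponent in (b) or (d). Suppose that the property fails for some $N$. Then there are coefficient systems $c^{(m)}$, with disjoint supports tending to infinity, for which the left side of \eqref{eq:uniform} exceeds $m$ while the supremum on the right is less than $2^{-m}$.

The unit ball of $X$ is equicontinuous on compact sets. Split the support of $c^{(m)}$ into finitely many Borel sets on which both $z$ and $c^{(m)}(z)$ vary little, and pick a point in each. In this way we may replace $dA$ by a finite sum $\sum_{\zeta\in Z_m}\mu_\zeta\delta_\zeta$, keeping both strict inequalities.

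Choose entire $\psi_j\not\equiv0$ with $\psi_j=c_j^{(m)}$ on $Z_m$ for every $m$. Let $T:=\sum_jW_{\psi_j,z+3j}$ and $\Theta(z):=\sup_{\|f\|\le1}|Tf(z)|$. Define a potential $U$ by
$$
e^{-qU}:=\frac{e^{-|z|}}{(1+\Theta)^q}+\sum_m\sum_{\zeta\in Z_m}\frac{\mu_\zeta}{|B_\zeta|}\one_{B_\zeta}.
$$
Here $B_\zeta$ is a disk about $\zeta$, so small that both inequalities persist when $\delta_\zeta$ is replaced by normalized area on $B_\zeta$.

The integrals of $|Tf|^qe^{-qU}$ over $|z|>r$ tend to $0$ as $r\to\infty$, uniformly for $\|f\|\le1$. So $T:X\to\F^q_U$ is compact. But for every $m$, some summand has norm greater than $m^{1/q}$. This contradicts the hypothesis.

In case (d), it remains to pass from $q=2$ to $q=1/2$. We use Maurey's Theorem \cite{Ma}: if $S$ is a bounded operator from a Hilbert space to $L^{1/2}(E)$, then there is $g\ge0$ with $\|g\|_{L^{2/3}(E)}\le1$ and $\|Sf/g\|_{L^2(E)}\le C\|S\|\|f\|$, where $C$ is absolute. Apply it to $Sf=\sum_jc_jf(\cdot+3j)$, with $E$ the support of the coefficients. After adding a small constant to $g$, we may use \eqref{eq:uniform} with $q=2$ for the coefficients $c_j/g$. H\"older's Inequality then gives \eqref{eq:uniform} with $q=1/2$.
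\end{proof}

The next two lemmas hold for every potential. The first provides a substitute for the normalized reproducing kernel.

\begin{lem}\label{lem:majorant}
Let $Z\neq\{0\}$ be a Fock space with exponent $p$ and any potential, and let $D$ be a disk. There is $e\in Z$ with $\|e\|_Z=1$ such that
$$
\bigl|\{z\in D:|f(z)|>t\|f\|_Z|e(z)|\}\bigr|\le C_p|D|\,t^{-p_*}\qquad(f\in Z,\ t>0).
$$
In particular, $\|f/e\|_{L^q(D)}\le C(p,q,|D|)\|f\|_Z$ for $0<q<p_*$.
\end{lem}

\begin{proof}
By Fatou's Lemma, the functional
$$
\Phi(f):=\frac1{|D|}\int_D\log|f|\,dA
$$
is upper semicontinuous for locally uniform convergence. So it attains a finite maximum on the unit ball of $Z$, at some $e$ with $\|e\|_Z=1$. For $\|f\|_Z=1$, $s>0$ and $|\xi|=1$,
$$
\Phi(e+s\xi f)-\Phi(e)\le\log\|e+s\xi f\|_Z\le\frac{\log(1+s^{p_*})}{p_*}\le\frac{s^{p_*}}{p_*}.
$$
Average over $\xi$. By Jensen's Formula,
$$
\frac1{|D|}\int_D\log^+|sf/e|\,dA\le\frac{s^{p_*}}{p_*}.
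$$
Now take $s=2/t$ and apply Chebyshev's Inequality.
\end{proof}

\begin{lem}\label{lem:defect}
Let $L$ be a positive integer and $\lambda\in\Lambda$. There is a space $\mathcal D_\lambda$ of entire functions, of dimension at most $4L^2$, such that every $f\in X_{\lambda,-L}$ can be written as
$$
f=d+\sum_{m=0}^{2L}(z-\lambda)^mg_m,\qquad d\in\mathcal D_\lambda,\qquad\|g_m\|_{\lambda,L}\le C(p,L)\|f\|_{\lambda,-L}.
$$
\end{lem}

\begin{proof}
After a translation, $\lambda=0$. For an integer $s$, let $e_s$ be given by Lemma \ref{lem:majorant} for $X_{0,s}$ and the unit disk. Let $\|f\|_{0,s}=1$. There is a subset $E$ of the unit disk with $|E|\ge1$ on which $e_s\ne0$ and $c:=f/e_s$ satisfies $|c|\le C(p)$. For $m=0,1$, put
$$
h_m(z):=\frac1{|E|}\int_E\zeta^m\,\frac{f(z)-c(\zeta)e_s(z)}{z-\zeta}\,dA(\zeta).
$$
The integrand is entire in $z$, and so is $h_m$. By \eqref{eq:cauchy}, $\omega_0|h_m|\lesssim|f|+|e_s|$. Hence $\|h_m\|_{0,s+1}\le C(p)$. If $c_0$ is the mean of $c$ over $E$, then
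$$
f=c_0e_s+zh_0-h_1 .
$$
Iterate this identity for $s=-L,\dots,L-1$. The lemma follows, with $\mathcal D_0$ spanned by the functions $z^me_s$, where $0\le m<2L$ and $-L\le s<L$.
\end{proof}

\begin{proof}[\bf Proof that (b) or (d) implies (c) in Theorem \ref{thm:main}]
Fix an integer $L>\max\{2,2/p\}$, and put $N:=4L^2+1$. Take $q$ and $R$ from Lemma \ref{lem:uniform}. Let $k_\lambda$ be given by Lemma \ref{lem:majorant} for the space $X_{\lambda,L}$ and the disk $D_{3N+1}(\lambda)$. In particular,
\begin{equation}\label{eq:k}
\|\omega_\lambda^Lk_\lambda\|=1 .
\end{equation}

\medskip\noindent\textbf{Step 1: Annihilating the defect.}
Since $\dim\mathcal D_\lambda<N$, for almost every $z\in Q_\lambda$ there is a unit vector $(c_{\lambda j}(z))_{j=1}^N$ such that
$$
\sum_{j=1}^Nc_{\lambda j}(z)\frac d{k_\lambda}(z+3j)=0\qquad(d\in\mathcal D_\lambda).
$$
The Gram--Schmidt process gives a Borel choice. By Lemmas \ref{lem:defect} and \ref{lem:majorant},
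\begin{equation}\label{eq:test}
\int_{Q_\lambda}\Bigl|\sum_{j=1}^Nc_{\lambda j}(z)\frac f{k_\lambda}(z+3j)\Bigr|^qdA(z)\lesssim\|f\|_{\lambda,-L}^q\qquad(f\in X).
\end{equation}

Choose an index $j(\lambda)$ and a Borel set $E'_\lambda\subset Q_\lambda$ with $|E'_\lambda|\ge1/(2N)$, on which $|c_{\lambda j(\lambda)}|\ge N^{-1/2}$ and all the functions $1/k_\lambda(z+3j)$ are bounded. Put
$$
E_\lambda:=E'_\lambda+3j(\lambda),\qquad a_\lambda(f):=\|f/k_\lambda\|_{L^q(E_\lambda)}.
$$

\medskip\noindent\textbf{Step 2: Summability via duality.}
We claim that
\begin{equation}\label{eq:sum}
\|(a_\lambda(f))_\lambda\|_{\ell^p}\lesssim\|f\|\qquad(f\in X).
\end{equation}
Let $(t_\lambda)$ be nonnegative, finitely supported in $|\lambda|>R+1$, and of norm at most $1$ in $\ell^{(p/q)'}$. Apply \eqref{eq:uniform} to
$$
c_j(z):=\sum_\lambda t_\lambda^{1/q}\one_{E'_\lambda}(z)\frac{c_{\lambda j}(z)}{k_\lambda(z+3j)} .
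$$
Since $L>2/p$, we have $\|(\|f\|_{\lambda,-L})_\lambda\|_{\ell^p}\lesssim\|f\|$. So by \eqref{eq:test} and H\"older's Inequality, the right side of \eqref{eq:uniform} is $O(1)$. Adding the $N$ integrals on the left, we get
$$
\sum_\lambda t_\lambda a_\lambda(f)^q\lesssim\|f\|^q .
$$
By duality, this is \eqref{eq:sum} for $|\lambda|>R+1$. The finitely many remaining terms are $\lesssim\|f\|$ by \eqref{eq:submean}.

\medskip\noindent\textbf{Step 3: Solving $\db$ with decay.}
Fix $f\in X$, and put
$$
F:=|f|+\sup_\lambda a_\lambda(f)\,\omega_\lambda^L|k_\lambda| .
$$
By \eqref{eq:k} and \eqref{eq:sum}, $\|F\|\lesssim\|f\|$. By Chebyshev's Inequality, there is $G_\lambda\subset E_\lambda$ with $|G_\lambda|\ge1/(4N)$ on which $|f/k_\lambda|\lesssim a_\lambda(f)$. Let
$$
b_\lambda:=(\cC\one_{G_\lambda})^L .
$$
Then $|b_\lambda|\lesssim\omega_\lambda^{-L}$. Also, $\db b_\lambda=L(\cC\one_{G_\lambda})^{L-1}\one_{G_\lambda}$ is uniformly bounded and vanishes off $G_\lambda$. For $z\in D_1(\lambda)$ and $\zeta\in G_\lambda$, we have $\operatorname{Re}(\zeta-z)\ge3/2$ and $|\zeta-z|\le3N+2$. Hence $|b_\lambda|\gtrsim1$ on $D_1(\lambda)$.

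For a bounded $h$ supported in $D_1(\lambda)$, put $y:=\cC(h/b_\lambda)$ and
$$
S_\lambda h:=fb_\lambda y-k_\lambda\,\cC\Bigl(\frac f{k_\lambda}\,y\,\db b_\lambda\Bigr).
$$
This function is continuous and depends linearly on $h$. The product rule and \eqref{eq:cauchy} give
\begin{equation}\label{eq:S}
\db S_\lambda h=fh,\qquad|S_\lambda h|\lesssim\|h\|_{L^\infty}\,\omega_\lambda^{-L}F .
\end{equation}

\medskip\noindent\textbf{Step 4: The decomposition.}
Define
$$
f_\lambda:=\theta_\lambda f-\sum_{\mu\in\Lambda}S_\mu(\theta_\mu\db\theta_\lambda).
$$
Only terms with $|\mu-\lambda|<2$ are nonzero. By \eqref{eq:S} and Weyl's Lemma, $f_\lambda$ is entire, and $|f_\lambda|\lesssim\omega_\lambda^{-L}F$. The double series over $\lambda$ and $\mu$ converges absolutely wherever $F<\infty$. Summing first over $\lambda$ and using $\sum_\lambda\db\theta_\lambda=0$, we find $\sum_\lambda f_\lambda=f$. Thus \eqref{eq:loc} holds for arbitrarily large $L$, and $X$ is localized.
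\end{proof}

\section{The Hilbert Space Case}\label{sec:hilbert}

We finish the proof of Theorem \ref{thm:main} by showing that (c) and (e) are equivalent. Let $X=\F^2_V$. For $t\in\C$, consider the unimodular function $\chi_t(z):=e^{t\overline z-\overline tz}$. The operator $P_t:=\chi_tP\chi_{-t}$ is the orthogonal projection onto
$$
Y_t:=\chi_tX=\{u\in L^2_V:\db u=tu\}.
$$

\begin{prop}\label{prop:hilbert}
The following are equivalent, whatever the dimension of $X$:
\begin{enumerate}
\item[(i)] $X$ is localized;
\item[(ii)] there is $C$ such that $\operatorname{dist}(\chi_tf,X)\le C|t|\,\|f\|$ for all $f\in X$ and $t\in\C$;
\item[(iii)] $t\mapsto P_t$ is Lipschitz in the operator norm;
\item[(iv)] $B:=[z,P]$ is bounded.
\end{enumerate}
\end{prop}

\begin{proof}
{\em (i)$\implies$(ii).} Use \eqref{eq:loc} with $L=4$. The entire function $\sum_\lambda\chi_t(\lambda)f_\lambda$ differs from $\chi_tf$ by at most
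$$
2|t|\sum_\lambda\omega_\lambda|f_\lambda|\lesssim|t|\sup_\lambda\omega_\lambda^4|f_\lambda|.
$$

{\em (ii)$\implies$(iii).} We have $\|P_t-P_s\|=\|P_{t-s}-P\|$, and
$$
\|P_t-P\|=\|\chi_tP-P\chi_t\|\le\|(I-P)\chi_tP\|+\|(I-P)\chi_{-t}P\|.
$$

{\em (iii)$\iff$(iv).} The kernel of $P_t$ is $\chi_t(z-w)K(z,w)$. For compactly supported $h$ and $g$, we may differentiate under the integral sign:
$$
\partial_{\overline t}\langle P_th,g\rangle=-\langle B\chi_{-t}h,\chi_{-t}g\rangle,\qquad
\partial_t\langle P_th,g\rangle=-\langle\chi_{-t}h,B\chi_{-t}g\rangle .
$$
The equivalence follows.

{\em (iii)$\implies$(i).} Choose $0<\delta<1$ with $\|P_t-P\|\le1/2$ for $|t|<\delta$. For such $t$, the operator $PP_tP$ is invertible on $X$, and $P$ is injective on $Y_t$. Given $f\in X$, put
$$
u_t:=P_t(PP_tP)^{-1}f\in Y_t.
$$
Then $u_0=f$, $Pu_t=f$ and $\|u_t\|\le2\|f\|$.

The map $t\mapsto u_t$ is Lipschitz with values in a Hilbert space, so it is differentiable almost everywhere. At a point of differentiability, put $v:=\partial_{\overline t}u_t$. Differentiating $\db u_t=tu_t$ and $Pu_t=f$ gives $v\in Y_t$ and $Pv=0$. Hence $v=0$, and $t\mapsto u_t$ is holomorphic. Since $e^{-t\overline z}u_t(z)$ is entire in $z$, the function $u_t(z)$ is jointly continuous, and holomorphic in $t$ for each $z$.

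Take $\eta\in C_c^\infty(D_\delta(0))$ with $\eta(0)=1$, and set
$$
f_\lambda(z):=\frac1{\pi^2}\int\eta(t)u_t(z)\chi_{-t}(z-\lambda)\,dA(t).
$$
This is entire, because $\chi_{-t}u_t\in X$. The functions $t\mapsto\chi_t(\lambda)$, $\lambda\in\Lambda$, are the characters of $\C/\pi\Lambda$. So Fourier inversion gives $\sum_\lambda f_\lambda=u_0=f$. Integration by parts and the Cauchy estimates in $t$ give, for every $L$,
$$
\omega_\lambda(z)^L|f_\lambda(z)|\le C_L\Bigl(\int_{|t|<\delta}|u_t(z)|^2\,dA(t)\Bigr)^{1/2}.
$$
The right side has norm $\lesssim\|f\|$. This proves (i).
\end{proof}

\section{Concrete Potentials}\label{sec:concrete}

\begin{proof}[\bf Proof of Theorem \ref{thm:concrete}(a), (b)]
Let $\Delta V\ge c$. By H\"ormander's Theorem \cite{Ho}, for each $h\in L^2_V$ the equation $\db u=h$ has a solution with $\|u\|\le C(c)\|h\|$. The choice $h=t\chi_tf$ gives Proposition \ref{prop:hilbert}(ii). So $\F^2_V$ is localized, and hence rigid by Section \ref{sec:suff}.

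If $V$ is radial, then $K(z,w)=\sum_k(z\overline w)^k/s_k$. Therefore
$$
[z,P]h=\sum_{k\ge0}\langle h,v_k\rangle\frac{z^k}{\sqrt{s_k}},\qquad
v_k(w):=\sqrt{s_k}\Bigl(\frac{w^{k-1}}{s_{k-1}}-\frac{\overline ww^k}{s_k}\Bigr),
$$
where the first term of $v_0$ is omitted. The $v_k$ have distinct angular frequencies, so they are orthogonal. For $k\ge1$,
$$
\|v_k\|^2=\frac{s_{k+1}}{s_k}-\frac{s_k}{s_{k-1}} .
$$
Now (b) follows from Theorem \ref{thm:main}. The same sequence governs the canonical solution operator to $\db$ in Haslinger's work \cite{Ha}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:concrete}(c)]
Suppose that $\rho$ is bounded. For $f\in X$, put
$$
f_\lambda(z):=\theta_\lambda(z)f(z)-\frac1\pi\int\gamma_\zeta(z)\frac{f(\zeta)\db\theta_\lambda(\zeta)}{z-\zeta}\,dA(\zeta).
$$
This is the usual solution of $\db$ by peak functions; compare \cite{MMO}. Since $\gamma_\zeta(\zeta)=1$, the function $f_\lambda$ is entire. For $\zeta\in D_1(\lambda)$, we have $\omega_\lambda(z)\lesssim1+|z-\zeta|/\rho(\zeta)$. So (D2) gives $\omega_\lambda^L|f_\lambda|\lesssim|f|+e^VJ$, where
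$$
J(z):=\int\frac{|f(\zeta)|e^{-V(\zeta)}}{|z-\zeta|\,(1+|z-\zeta|/\rho(\zeta))^m}\,dA(\zeta)
$$
and $m>2/p_*$ is fixed.

For $p\ge1$, Young's Inequality gives $\|J\|_{L^p}\lesssim\|f\|$. For $p<1$, cover $\C$ by disks $B_l$ with centers $\zeta_l$ and radii $\rho_l=\rho(\zeta_l)$, whose doubles have bounded overlap. The contribution of $B_l$ to $J(z)$ is at most a constant times
$$
\rho_l(1+|z-\zeta_l|/\rho_l)^{-m}\sup_{B_l}|f|e^{-V}.
$$
By (D1),
$$
\|J\|_{L^p}^p\lesssim\sum_l\rho_l^{p+2}\sup_{B_l}|f|^pe^{-pV}\lesssim\|f\|^p .
$$
Dominated convergence and $\sum_\lambda\db\theta_\lambda=0$ give $\sum_\lambda f_\lambda=f$. So $X$ is localized. For $Y=\F^q_V$, \eqref{eq:doubling} and (D1) give $m_Y-m_X=O(\log r)=o(m_X)$. Thus Theorem \ref{thm:symbol}(b) applies, and the last assertion of (c) follows.

Conversely, let $X$ be rigid, and hence localized. Fix $\zeta$, put $r=\rho(\zeta)$, and decompose $f=\gamma_\zeta$ with $L=3$. For each $\lambda$, we have $\omega_\lambda\gtrsim1+r+|\lambda-\zeta|$ on one of the sets $D_{r/4}(\zeta)$ and $D_r(\zeta)\setminus D_{3r/4}(\zeta)$. The submean inequality over that set, with (D1) and \eqref{eq:doubling}, gives
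$$
|f_\lambda(\zeta)|\lesssim(1+r+|\lambda-\zeta|)^{-3}.
$$
Summing over $\lambda$, we get $1=f(\zeta)\lesssim(1+r)^{-1}$. So $\rho$ is bounded.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:concrete}(d)]
The potential $|z|^\beta$ is doubling, with $\rho(z)\approx(1+|z|)^{1-\beta/2}$. So the first assertion follows from (c).

Let $\beta<2$. Define $f^*$ using a constant $A$ with $A\rho\ge2$. Fix $a\in(0,1)$ so small that $2a^\beta<(1-a^\beta)(1-2^{-\beta})$. For a large integer $m$, define $R$, $l$ and $s$ by
$$
m=\beta(aR)^\beta,\qquad l:=\lfloor\beta(1-2a^\beta)R^\beta\rfloor,\qquad s:=R^{1-\beta/2}.
$$
Writing $w=az$, put
$$
T_mf(z):=z^l\bigl\{(w+1)^mf(w)-w^mf(w+1)\bigr\}.
$$
Let $W^{(m)}$ be the first summand. We show that $\|T_m\|/\|W^{(m)}\|\to0$.

\medskip\noindent\textbf{Step 1: The gauges.}
Put
$$
G_1(z):=|z|^l|w+1|^me^{V(w)-V(z)},\qquad G_2(z):=|z|^l|w|^me^{V(w+1)-V(z)}.
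$$
Then $G_j(z)\le G_j(|z|)$, and
\begin{equation}\label{eq:crude}
|T_mf(z)|e^{-V(z)}\le(G_1+G_2)(z)f^*(w).
\end{equation}
Both gauges vanish at infinity, so $T_m$ is compact by \eqref{eq:doubling}. Evaluation at $z=R$ and \eqref{eq:doubling} give $\|W^{(m)}\|\gtrsim G_1(R)$.

For $r>0$, differentiation yields
$$
r\frac d{dr}\log G_j(r)=\beta(1-a^\beta)(R^\beta-r^\beta)+\mathcal E_j(r),
$$
where $|\mathcal E_j(r)|\le2m$ for $r\le R/2$, and $|\mathcal E_j(r)|\lesssim1+r^{\beta-1}$ for $r\ge R/2$. The first term dominates for $r\le R/2$, by the choice of $a$. It also dominates for $r\ge R/2$ with $|r-R|\ge s$, because $s\to\infty$. So $G_j$ increases on $(0,R-s]$ and decreases on $[R+s,\infty)$. The same formula shows that, as $m\to\infty$,
$$
\frac{G_j(R+\tau s)}{G_j(R)}\to e^{-c\tau^2},\qquad c:=\tfrac12\beta^2(1-a^\beta),
$$
locally uniformly in real $\tau$.

The radial function $\eta(w):=V(w)-m\log|w|$ has a critical point at $|w|=aR$. Its second radial derivative is $O(s^{-2})$ for $|w|\approx R$. In particular,
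$$
G_2(R)/G_1(R)=e^{\eta(aR+1)-\eta(aR)}\to1.
$$

\medskip\noindent\textbf{Step 2: Cancellation.}
Fix $\tau\ge1$, and let $m$ be large. If $\bigl||z|-R\bigr|\ge\tau s$, then the right side of \eqref{eq:crude} is at most $3e^{-c\tau^2}G_1(R)f^*(w)$.

If $\bigl||z|-R\bigr|\le\tau s$, put $h(w):=f(w)/w^m$. On $D_{A\rho(w)}(w)$, the oscillation of $\eta$ is $O_\tau(1)$. So $|h|\le C_\tau e^{\eta(w)}f^*(w)$ there. Since $\rho(w)\approx s$, the Cauchy estimate gives
$$
|T_mf(z)|e^{-V(z)}=G_1(z)e^{-\eta(w)}|h(w)-h(w+1)|\le\frac{C_\tau}sG_1(R)f^*(w).
$$
By \eqref{eq:doubling}, $\limsup_m\|T_m\|/G_1(R)\lesssim e^{-c\tau^2}$ for every $\tau\ge1$. Hence $\|T_m\|/\|W^{(m)}\|\to0$.

\medskip\noindent\textbf{Step 3: Conclusion.}
Let $\mathcal T$ be the space of compact operators on $X$ of the form $W_{\psi_1,az}+W_{\psi_2,az+1}$, with $\psi_1,\psi_2$ entire. The weights can be recovered from the images of $1$ and $z$. So they depend continuously on the operator, and $\mathcal T$ is complete.

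If the first summand of every element of $\mathcal T$ were bounded, the Closed Graph Theorem would give $\|W^{(m)}\|\lesssim\|T_m\|$. This contradicts Step 2. So some element of $\mathcal T$ has an unbounded first summand, and then its second summand is unbounded too.
\end{proof}

We close with a remark on the scope of the results.

\begin{rem}\label{rem:last}
The division property is needed in Theorem \ref{thm:symbol} as soon as $N=2$. Let $X$ be the Hilbert space of entire functions with the monomials as an orthogonal basis, where $\|z^k\|_X=k!$ for even $k$ and $\|z^k\|_X=(2k)!$ for odd $k$. The operator $Tf(z)=f(z^2)-f(-z^2)$ annihilates the even monomials and sends $z^k$ to $2z^{2k}$ for odd $k$. So it is bounded on $X$, although its symbols are quadratic.

The necessity in Theorem \ref{thm:main} lets the target potential vary. Theorem \ref{thm:concrete}(d) shows that the same threshold governs operators on a single space when $V=|z|^\beta$, but we do not claim this for every $V$. In several variables we have proved only sufficiency, and Schatten classes are not treated here.
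\end{rem}

\end{document}
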